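\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Sq}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\enCat}[1]{#1\text{-}\mathsf{Cat}}
\newcommand{\enProf}[1]{#1\text{-}\mathsf{Prof}}
\newcommand{\hc}{\odot}
\newcommand{\of}{\circ}
\newcommand{\iso}{\cong}
\newcommand{\brar}{\nrightarrow}
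\newcommand{\Rar}{\Rightarrow}
\newcommand{\rhom}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\ev}{\mathrm{ev}}

\title{On the comparison of pointwise Kan extensions\\ in double categories and $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg showed that, in an equipment with opcartesian tabulations, the pointwise Kan extensions are those that are stable under restriction, and that they agree with Street's. We give necessary and sufficient conditions for both statements, in right closed equipments with suitable collages. The first holds precisely if the equipment has `enough elements', a strictly weaker condition, and the second precisely if it has opcartesian tabulations. For categories enriched in $\V$ we deduce that Street's notion implies Dubuc's if and only if the unit of $\V$ is a strong generator, and that the two agree if and only if the unit is dense.
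\end{abstract}

\section*{Introduction}
There are two classical notions of pointwise Kan extension for categories enriched in $\V$. That of Dubuc \cite{Dubuc70} requires the values of the extension to be enriched limits. That of Street \cite{Street74} makes sense in any $2$-category with comma objects, and requires the extension to survive pasting with comma squares. Street observed that the two agree for $\V = \Set$ and $\V = \mathsf 2$, and that they differ for $\V = \Ab$ and $\V = \Cat$.

Koudenburg \cite{Kou14} compared these notions inside an equipment $\K$. His pointwise Kan extensions are those of Dubuc when $\K = \enProf\V$, and he proved that, if $\K$ has opcartesian tabulations, then
\begin{enumerate}[label=(\Roman*)]
\item a Kan extension is pointwise if and only if it is stable under restriction \cite[Theorem 5.11]{Kou14};
\item a Kan extension along a vertical morphism is pointwise if and only if it is so in the sense of Street \cite[Proposition 5.12]{Kou14}.
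\end{enumerate}
In Theorem 3.20 and Proposition 3.22 of \cite{Kou24} he extended both results to augmented virtual double categories. There the hypothesis for (I) is weakened: tabulations are replaced by suitably cocartesian cells out of units, which need not be universal. These are all sufficient conditions. Our aim is to find conditions that are also necessary, and to decide for which $\V$ they hold. We work in equipments throughout and do not treat the virtual case.

In \S1 we consider the elements of a horizontal morphism, that is the cells into it out of horizontal units. We say that $\K$ has enough elements if these detect equality and invertibility of horizontal cells.

In \S2 we prove (I) for every right closed equipment with enough elements, and show that in such an equipment Street's notion implies Koudenburg's. No tabulations are needed. A second sufficient condition, which does not involve closedness, includes the case treated in \cite{Kou14}.

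In \S3 we recall collages, which supply the objects needed to prove converses. In \S4 we show that, in a right closed equipment with collages and comma objects, (II) is equivalent to the existence of opcartesian tabulations (Theorem \ref{agreement}). In \S5 we show that (I) is equivalent to having enough elements, provided that the collages are universal and that certain local limits and colimits exist (Theorem \ref{main}). An example shows that both converses fail without collages.

In \S6 we take $\V$ to be any complete and cocomplete closed symmetric monoidal category, with unit $I$, and obtain the following classification (Theorems \ref{enriched strong} and \ref{enriched dense}).
\begin{center}\small
\begin{tabular}{l|c|c|c|l}
the unit $I$ is & (I) & Street $\Rar$ Dubuc & Dubuc $\Rar$ Street & e.g.\\ \hline
dense & yes & yes & yes & $\Set$\\
a strong generator, not dense & yes & yes & no & $\Ab$\\
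not a strong generator & no & no & no & $\Cat$
\end{tabular}
\end{center}
The hypotheses of \cite{Kou14} and \cite{Kou24} hold only in the first row. In the last row the two classical notions are incomparable, so that the description of Street's notion as the stronger one \cite[Remark 5.4]{Kou14} cannot be read as an implication there. Finally we show that neither in the last row nor for $\V = \Ab$ can Dubuc's notion be obtained by replacing the comma squares in Street's definition by some other class of squares.

\section{Elements}
We use the terminology and notation of \cite{Kou14}. Throughout $\K$ is an equipment, that is a double category in which each vertical morphism $f$ has a companion $f_*$ and a conjoint $f^*$. Horizontal composition $\hc$ is written in diagrammatic order and has units $1_A$; associators and unitors are suppressed. The vertical $2$-category and the horizontal bicategory of $\K$ are denoted $V(\K)$ and $H(\K)$. We abbreviate whiskerings $\phi \of 1_e$ and $1_f \of \phi$ to $\phi e$ and $f\phi$.

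We write $[H, K]$ for the set of horizontal cells $H \Rar K$, and $K(f,g) = f_* \hc K \hc g^*$ for restriction, with $M(f,g) = 1_M(f,g)$. A cell with vertical source $f$ and vertical target $g$ is said to lie \emph{over} $(f,g)$. By \cite[\S2]{Kou14} the cells $H \Rar K$ over $(f,g)$ correspond naturally to the members of
\begin{equation}\label{restriction}
[f^* \hc H \hc g_*, K] \iso [H, K(f,g)].
\end{equation}
In particular restriction preserves limits and monomorphisms. Recall that $\K$ is \emph{right closed} if each functor $- \hc J$ has a right adjoint $- \rhom J$.

\begin{definition}
Let $a\colon X \to A$ and $b \colon X \to B$ be vertical morphisms. An \emph{element} of $H\colon A \brar B$ over $(a,b)$, with \emph{domain} $X$, is a cell $1_X \Rar H$ over $(a,b)$. The set of these is denoted $\El_{a,b}(H)$.
\end{definition}

There are natural bijections
\begin{equation}\label{elements}
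\El_{a,b}(H) \iso [a^* \hc b_*, H] \iso [b_*, H(a,\id)] \iso [1_X, H(a,b)],
\end{equation}
so that $\El_{a,b}$ preserves limits. Also $\El_{a,b}(K(f,g)) \iso \El_{fa,gb}(K)$; in particular the elements of $M(f,g)$ over $(a,b)$ are the vertical cells $fa \Rar gb$. An element $x \in \El_{a,b}(H)$ is opcartesian precisely if the corresponding cell $a^* \hc b_* \Rar H$ is invertible, that is if the evaluation map
\[
\ev_x\colon [H, L] \to \El_{a,b}(L), \qquad \phi \mapsto \phi \of x,
\]
is bijective for all $L\colon A \brar B$. For any $x \in \El_{a,b}(H)$ and any vertical cell $\tau\colon t \Rar t'$ between morphisms into $X$, applying the interchange law to $x \of \tau$ gives
\begin{equation}\label{naturality}
xt \hc b\tau = a\tau \hc xt'.
\end{equation}

A \emph{tabulation} of $H \colon A \brar B$ is an element $\pi \in \El_{p,q}(H)$, with domain $E$ say, that has the following two properties. Firstly, every element of $H$ equals $\pi t$ for a unique $t$. Secondly, given $t\colon X \to E$, $t'\colon Y \to E$ and $G \colon X \brar Y$, as well as cells $\xi_A\colon G \Rar 1_A$ over $(pt, pt')$ and $\xi_B \colon G \Rar 1_B$ over $(qt, qt')$ with
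\begin{equation}\label{two-dimensional}
\xi_A \hc \pi t' = \pi t \hc \xi_B,
\end{equation}
there is a unique $\xi\colon G \Rar 1_E$ over $(t,t')$ such that $p\xi = \xi_A$ and $q\xi = \xi_B$.

\begin{definition}
A \emph{square on} $j\colon A \to B$ consists of morphisms $f\colon C \to B$, $p\colon E \to C$ and $q \colon E \to A$, together with a vertical cell $\sigma\colon fp \Rar jq$. We also regard $\sigma$ as an element of $B(f,j)$ over $(p,q)$, and call it \emph{Beck--Chevalley} if this element is opcartesian.
\end{definition}

The comma squares of $V(\K)$ are the squares that have the two properties of a tabulation of $B(f,j)$, the second being required only when $G$ is a unit.

\begin{definition}
A horizontal cell $\theta$ is \emph{bijective on elements} if all maps $\El_{a,b}(\theta)$ are bijective. We say that $\K$ has \emph{enough elements} if all such cells are invertible, and any two parallel horizontal cells that agree on all elements are equal.
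\end{definition}

\begin{lemma}\label{monic}
If the hom-categories of $H(\K)$ have equalisers, then $\K$ has enough elements as soon as every monic horizontal cell that is bijective on elements is invertible.
\end{lemma}
\begin{proof}
If two cells agree on all elements then their equaliser is monic and bijective on elements, so they are equal. Consequently any cell that is injective on elements is monic.
\end{proof}

\begin{example}\label{rings}
If every horizontal morphism has an opcartesian element, for instance an opcartesian tabulation, then each functor $[H,-]$ is isomorphic to some $\El_{a,b}$. Hence $\K$ has enough elements, by the Yoneda lemma.

The right closed equipment of rings and bimodules has enough elements too, since the elements of a bimodule with domain $\Z$ are its elements in the ordinary sense. But because $\Z$ is initial, no nonzero bimodule has a tabulation.
\end{example}

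\section{Stable Kan extensions}
Let $J\colon A \brar B$ and let $\eps\colon J \Rar 1_M$ be a cell over $(r,d)$. For $H\colon C \brar A$ and $s \colon C \to M$ the assignment $\phi \mapsto \phi \hc \eps$ defines, by \eqref{restriction}, a map
\[
\Phi_{H,s}\colon [H, M(s,r)] \to [H \hc J, M(s,d)]
\]
that is natural in $H$.

\begin{definition}
The cell $\eps$ is \emph{Kan} if all $\Phi_{1_A,s}$ are bijective, and \emph{pointwise} if all $\Phi_{H,s}$ are. It is \emph{stable} if, for each $f\colon C \to A$, its composite with the cartesian cell $J(f,\id) \Rar J$ is Kan.
\end{definition}

In the words of \cite{Kou14}, a Kan cell defines $r$ as the right Kan extension of $d$ along $J$. `Pointwise' and `stable' are conditions (a) and (c) of Theorem 5.11 there.

\begin{lemma}\label{stable}
The following hold for the cell $\eps$ above.
\begin{enumerate}
\item It is stable if and only if all $\Phi_{f_*,s}$ are bijective, if and only if all $\Phi_{a^* \hc f_*,s}$ are bijective. In particular pointwise cells are stable.
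\item If $\K$ is right closed, let $\kappa\colon r^* \Rar d^* \rhom J$ be the horizontal cell corresponding to $\eps$. Then $\eps$ is pointwise precisely if $\kappa$ is invertible, and stable precisely if $\kappa$ is bijective on elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). Let $c\colon f_* \Rar 1_A$ be the cartesian cell defining $f_*$. By the companion identities $\alpha \mapsto \alpha \hc rc$ is a bijection from the vertical cells $s \Rar rf$ to $[f_*, M(s,r)]$. Its composite with $\Phi_{f_*,s}$ sends $\alpha$ to
\[
\alpha \hc rc \hc \eps = \alpha \hc \bigl(\eps \of (c \hc \id_J)\bigr),
\]
and $c \hc \id_J$ is the cartesian cell defining $J(f,\id)$. This proves the first equivalence. The second holds because \eqref{restriction} identifies $\Phi_{a^* \hc H, s}$ with $\Phi_{H, sa}$.

(b). Under \eqref{restriction} and the adjunction defining $- \rhom J$, the map $\Phi_{H,s}$ becomes $[s^* \hc H, \kappa]$. The first claim follows from the Yoneda lemma and the second from (a) and \eqref{elements}.
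\end{proof}

A vertical cell $\eps\colon rj \Rar d$, where $j\colon A \to B$, corresponds to a cell $j^* \Rar 1_M$ over $(r,d)$. We call it Kan, stable or pointwise if the latter is. It is Kan precisely if it defines a right Kan extension along $j$ in $V(\K)$; see \cite[\S3]{Kou14}. Pasting $\eps$ with a square $\sigma\colon fp \Rar jq$ gives a vertical cell
\[
\eps \cdot \sigma = r\sigma \hc \eps q\colon (rf)p \Rar dq,
\]
which we regard as a candidate for the extension of $dq$ along $p$.

\begin{definition}
Let $\Sq$ be a class of squares. We call $\eps\colon rj \Rar d$ \emph{$\Sq$-pointwise} if $\eps\cdot\sigma$ is Kan for each square $\sigma \in \Sq$ on $j$. If $V(\K)$ has comma objects and $\Sq$ consists of the comma squares then this is the definition of \cite{Street74}, and we say that $\eps$ is \emph{Street-pointwise}.
\end{definition}

\begin{lemma}\label{pasting}
The cell $\eps \cdot \sigma$ is Kan if and only if, for each $s$, the composite
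\begin{equation}\label{composite}
[f_*, M(s,r)] \xrightarrow{\Phi_{f_*,s}} [B(f,j), M(s,d)] \xrightarrow{\ev_\sigma} \El_{p,q}\bigl(M(s,d)\bigr)
\end{equation}
is bijective. In particular it is Kan whenever $\eps$ is stable and $\sigma$ is Beck--Chevalley.
\end{lemma}
\begin{proof}
The first and last sets consist of the vertical cells $s \Rar rf$ and $sp \Rar dq$. The first map sends $\alpha$ to $\alpha \hc rc \hc \eps$, where now $c\colon B(f,j) \Rar 1_B$ is the cartesian cell. Evaluating at $\sigma$ gives $\alpha p \hc (\eps \cdot \sigma)$, by the interchange law.
\end{proof}

For equipments that are not closed we use the following notion. Call a cocone of horizontal cells $H_i \Rar H$ a \emph{nullary colimit} if each functor of the form $[- \hc J, M(s,d)]$ sends it to a limit cone. Any colimit that is preserved by the functors $- \hc J$ is an example. The \emph{cellular} horizontal morphisms form the smallest class that contains all $a^* \hc b_*$ and is closed under nullary colimits. The arguments of \cite{Kou14} and \cite{Kou24} concern the case in which each $H$ is reached by a single cell $a^* \hc b_* \Rar H$.

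\begin{theorem}\label{sufficient}
Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\K$ is right closed and has enough elements, or
\item every horizontal morphism of $\K$ is cellular.
\end{enumerate}
Then every stable cell is pointwise. If $V(\K)$ has comma objects then every Street-pointwise cell is pointwise too.
\end{theorem}
\begin{proof}
In case (i) the first claim follows from Lemma \ref{stable}(b). In case (ii), given a stable cell, consider the class of those $H$ for which all $\Phi_{H,s}$ are bijective. It contains the morphisms $a^* \hc b_*$ by Lemma \ref{stable}(a). It is closed under nullary colimits, because both the source and the target of $\Phi_{-,s}$ send these to limits. Hence it contains every $H$.

Next notice that in both cases two cells $H \Rar M(s,d)$ are equal once they agree on all elements. In case (i) this is part of the definition. In case (ii) it holds for $H = a^* \hc b_*$ and is inherited by nullary colimits. Now let $\eps$ be Street-pointwise, let $f$ be arbitrary and let $\sigma$ be the comma square of $f$ and $j$. Every element of $B(f,j)$ is of the form $\sigma t$, so that the map $\ev_\sigma$ in \eqref{composite} is injective. Since the composite \eqref{composite} is bijective, so is $\Phi_{f_*,s}$. Thus $\eps$ is stable, and hence pointwise.
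\end{proof}

Case (i) is a formal version of Kelly's observation that weighted limits can be recognised on underlying sets when $\V(I,-)$ is conservative; see Section 3.1 of \cite{Kelly82}.

\section{Collages}
Collages were introduced by Street \cite{Street81}. Versions for equipments and double categories are studied in \cite{Wood85}, \cite{GS16} and \cite{Kawase25}. The definition below lists only the properties that we need.

A \emph{system} $T$ is a category enriched in $H(\K)$ with finitely many objects. It consists of finitely many objects $A_i$, horizontal morphisms $T_{ik}\colon A_i \brar A_k$, and horizontal cells $T_{ik} \hc T_{kl} \Rar T_{il}$ and $1_{A_i} \Rar T_{ii}$ that satisfy the associativity and unit laws. A morphism between systems on the same objects is a family of horizontal cells preserving this structure. Any finite family $\iota_i\colon A_i \to M$ gives a system $M(\iota_i, \iota_k)$. This system acts on the right on the restrictions $P(\id,\iota_i)$ of any $P\colon X \brar M$, and on the left on the restrictions $P(\iota_i, \id)$ of any $P\colon M \brar X$.

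\begin{definition}\label{collage}
A \emph{collage} of $T$ is a family $\iota_i\colon A_i \to M$, together with an isomorphism of systems $T_{ik} \iso M(\iota_i,\iota_k)$, such that the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item For any family $m_i\colon A_i \to N$, each morphism of systems $T_{ik} \Rar N(m_i,m_k)$ is induced by a unique $m \colon M \to N$ with $m\iota_i = m_i$.
\item For $P, Q\colon X \brar M$, restriction is a bijection from $[P,Q]$ to the families of cells $P(\id,\iota_i) \Rar Q(\id,\iota_i)$ that commute with the actions; likewise for $P, Q\colon M \brar X$.
\end{enumerate}
A family of morphisms $e\colon Z_e \to Z$ \emph{covers} $Z$ if any horizontal cell $\theta$ between morphisms $Z \brar Y$ is invertible whenever all $\theta(e,\id)$ are. The collage is \emph{universal} if, for each $m\colon Z \to M$, the morphisms $e$ for which $me$ factors through some $\iota_i$ cover $Z$. We say that $\K$ \emph{has (universal) collages} if each system has one.
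\end{definition}

By (C2) the functors given by restriction along the $\iota_i$, on either side, are jointly faithful and jointly conservative. In particular they jointly reflect monomorphisms.

\begin{example}\label{enriched collages}
The equipment $\enProf\V$ has universal collages. The objects of $M$ are those of the $A_i$, taken disjointly, and $M(a,b) = T_{ik}(a,b)$ for $a \in A_i$ and $b \in A_k$. Conditions (C1) and (C2) restate the definitions of $\V$-functor and $\V$-natural transformation. For universality, regard the objects of $Z$ as $\V$-functors $e\colon \one \to Z$ out of the unit $\V$-category. These cover $Z$, and each $me$ factors through some $\iota_i$.
\end{example}

The first of the two lemmas below shows that covers can be used to test statements about elements.

\begin{lemma}\label{local}
Assume that the hom-categories of $H(\K)$ have finite limits. Let $x, y \in \El_{a,b}(H')$ have domain $Z$, and let $e$ range over a cover of $Z$.
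\begin{enumerate}
\item If each $xe$ factors through a monic horizontal cell $\theta\colon H \Rar H'$, then so does $x$.
\item If $xe = ye$ for each $e$, then $x = y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $x$ and $y$ as horizontal cells $1_Z \Rar H'(a,b)$. Let $\mu\colon S \Rar 1_Z$ be the pullback of $\theta(a,b)$ along $x$ in case (a), and the equaliser of $x$ and $y$ in case (b). It is monic, and we have to show that it is invertible. By assumption $1_e \in \El_{e,e}(1_Z)$ lifts to $S$. Under the bijection $\El_{e,e}(1_Z) \iso [e_*, 1_Z(e,\id)]$ of \eqref{elements} the element $1_e$ corresponds to the identity of $e_*$. Hence the monomorphism $\mu(e,\id)$ has a section, and is invertible. As this holds for each $e$, the cell $\mu$ is invertible.
\end{proof}

The second lemma provides a supply of pointwise cells. In $\enProf\V$ it amounts to taking a full image in $[B,\V]^{\mathrm{op}}$.

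\begin{lemma}\label{supply}
Let $\K$ be right closed and have collages. For any $J\colon A \brar B$ and $L\colon X \brar B$ there is a cell $\eps\colon J \Rar 1_M$, over $(r,d)$ say, that is both cartesian and pointwise, together with a morphism $s\colon X \to M$ such that $M(s,d) \iso L$.
\end{lemma}
\begin{proof}
Put $P_1 = J$, $P_2 = 1_B$ and $P_3 = L$. The morphisms $T_{ik} = P_i \rhom P_k$ form a system on $A$, $B$ and $X$, whose multiplication is adjoint to the composite of counits
\[
T_{ik} \hc T_{kl} \hc P_l \Rar T_{ik} \hc P_k \Rar P_i.
\]
Let $M$ be its collage and put $(r,d,s) = (\iota_1,\iota_2,\iota_3)$. Since $T_{i2} \iso P_i$ we have $M(s,d) \iso L$ and $M(r,d) \iso J$, and the latter gives a cartesian cell $\eps$.

By Lemma \ref{stable}(b) and (C2) it remains to show that each $\kappa(\iota_i,\id)$ is invertible. The functors $(-)(\iota_i,\id)$ and $- \rhom J$ commute, because their left adjoints $\iota_i^* \hc -$ and $- \hc J$ do. Hence $\kappa(\iota_i,\id)$ is the adjunct of the multiplication $M(\iota_i,r) \hc M(r,d) \Rar M(\iota_i,d)$. This multiplication is the counit $(P_i \rhom J) \hc J \Rar P_i$, whose adjunct is the identity.
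\end{proof}

\section{Agreement with Street's definition}
The following is a version of Guitart's description of exact squares \cite{Guitart80}; exactness is treated formally, in the presence of Yoneda embeddings, in \cite{Kou24}. Here Lemma \ref{supply} takes the place of the Yoneda embedding.

\begin{proposition}\label{exact}
Let $\K$ be right closed and have collages. A square $\sigma$ on $j$ is Beck--Chevalley if and only if $\eps\cdot\sigma$ is Kan for every pointwise $\eps\colon rj \Rar d$.
\end{proposition}
\begin{proof}
The `only if' part follows from Lemma \ref{pasting}. For the converse let $j\colon A \to B$ and $\sigma\colon fp \Rar jq$, with $f\colon C \to B$, and consider any $L\colon C \brar A$. Lemma \ref{supply}, applied to $j^*$ and $L$, gives a pointwise $\eps\colon rj \Rar d$ and a morphism $s$ with $M(s,d) \iso L$. In \eqref{composite} both the first map and the composite are bijective. Hence so is $\ev_\sigma\colon [B(f,j), L] \to \El_{p,q}(L)$.
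\end{proof}

We can now show that the hypothesis of Proposition 5.12 of \cite{Kou14} is necessary. In fact it is forced by one half of the conclusion.

\begin{theorem}\label{agreement}
Let $\K$ be a right closed equipment with collages, such that $V(\K)$ has comma objects. The following are equivalent:
\begin{enumerate}
\item every pointwise cell $rj \Rar d$ is Street-pointwise;
\item a cell $rj \Rar d$ is pointwise if and only if it is Street-pointwise;
\item $\K$ has opcartesian tabulations;
\item every comma square is Beck--Chevalley.
\end{enumerate}
\end{theorem}
\begin{proof}
(c) $\Rar$ (b) is Proposition 5.12 of \cite{Kou14}, and (b) $\Rar$ (a) is trivial.

(a) $\Rar$ (d) follows from Proposition \ref{exact}.

(d) $\Rar$ (c). By Lemma \ref{supply} any $H\colon A \brar B$ is isomorphic to some $M(r,d)$. The comma square of $r$ and $d$ is then an opcartesian element $\pi \in \El_{p,q}(H)$ that has the first property of a tabulation. In particular every horizontal morphism has an opcartesian element.

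To prove the second property consider $G$, $\xi_A$ and $\xi_B$ as in \eqref{two-dimensional}, and choose an opcartesian element $\gamma \in \El_{u,v}(G)$. Precomposing \eqref{two-dimensional} with $\gamma$ gives
\[
(\xi_A \of \gamma) \hc \pi t'v = \pi tu \hc (\xi_B \of \gamma).
\]
Since $\pi$ is a comma square there is a unique vertical cell $\zeta\colon tu \Rar t'v$ with $p\zeta = \xi_A \of \gamma$ and $q\zeta = \xi_B \of \gamma$. Since $\gamma$ is opcartesian, a cell $\xi$ over $(t,t')$ satisfies $p\xi = \xi_A$ and $q\xi = \xi_B$ precisely if $\xi \of \gamma = \zeta$, and there is exactly one such cell.
\end{proof}

\section{Stable Kan extensions that are not pointwise}
In this section we prove the converse of Theorem \ref{sufficient}(i), for equipments $\K$ that satisfy the following.
\begin{itemize}
\item[($*$)] $\K$ is right closed and has universal collages. The hom-categories of $H(\K)$ have finite limits, as well as initial objects $0$ that are preserved by horizontal composition on either side.
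\end{itemize}
Starting from a cell $\theta$ that elements cannot distinguish from an isomorphism, we construct a commuting square whose failure to be a pullback is measured by $\theta$. We use pullbacks because finite products are absolute in additive settings.

\begin{proposition}\label{construction}
Let $\K$ satisfy $(*)$ and let $\theta\colon H \Rar H'$ be a monic horizontal cell that is bijective on elements. There is a vertical cell $\eps\colon rj \Rar d$ such that
\begin{enumerate}
\item $\eps$ is stable;
\item if $\eps$ is pointwise then $\theta$ is invertible;
\item every comma square on $j$ is Beck--Chevalley.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Definition of $\eps$.} Let $H, H'\colon X \brar A$. Order the set $\{\bot,0,1,2,3\}$ by $\bot < 0 < 1 < 3$ and $0 < 2 < 3$, with $1$ and $2$ incomparable. Put $A_\bot = X$ and $A_i = A$ otherwise, and let
\[
(T_{ik}) = \begin{pmatrix}
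1_X & H & H' & H' & H' \\
0 & 1_A & 1_A & 1_A & 1_A \\
0 & 0 & 1_A & 0 & 1_A \\
0 & 0 & 0 & 1_A & 1_A \\
0 & 0 & 0 & 0 & 1_A
\end{pmatrix}.
\]
Unless $i \leq k \leq l$ the multiplication $T_{ik} \hc T_{kl} \Rar T_{il}$ has an initial source. Otherwise we take it to be $\theta$ if $(i,k) = (\bot,0)$ and $l > 0$, and a unitor in the remaining cases. This defines a system: in each instance of the associativity law either the source is initial, or both sides are the identity, or both are $\theta$.

Let $\iota_i\colon A_i \to M$ be the collage of $T$, and let $\delta_i\colon A \to D$ be that of the subsystem on $\{1,2,3\}$. The entries $1_A$ give vertical cells $\iota_{ik}\colon \iota_i \Rar \iota_k$ for $0 \leq i \leq k$, which form a commuting square, as well as $\delta_{i3}\colon \delta_i \Rar \delta_3$ for $i = 1,2$. By (C1) there are morphisms $d\colon D \to M$ and $j\colon D \to A$ with
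\[
d\delta_i = \iota_i, \qquad d\delta_{i3} = \iota_{i3}, \qquad j\delta_i = \id_A \qquad\text{and}\qquad j\delta_{i3} = \id.
\]

For $Q\colon Y \brar D$ write $Q_i = Q(\id,\delta_i)$. The action of the subsystem amounts to the cospan $Q_1 \Rar Q_3 \Leftarrow Q_2$ induced by the $\delta_{i3}$, so by (C2) the passage from $Q$ to this cospan is fully faithful. For $G\colon Y \brar A$ the cospan of $G \hc j^* = G(\id,j)$ is constant at $G$. Hence
\begin{equation}\label{cones}
[G \hc j^*, Q] \iso [G, Q_1] \times_{[G,Q_3]} [G, Q_2],
\end{equation}
that is $Q \rhom j^* \iso Q_1 \times_{Q_3} Q_2$. Put $r = \iota_0$. The commuting square of the $\iota_{ik}$ induces a cell
\[
\kappa\colon r^* \Rar \iota_1^* \times_{\iota_3^*} \iota_2^* \iso d^* \rhom j^*,
\]
and we take $\eps\colon rj \Rar d$ to be the corresponding vertical cell.

\emph{Proof of (a) and (b).} The restriction $\kappa_i = \kappa(\iota_i,\id)$ is the cell
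\[
T_{i0} \Rar T_{i1} \times_{T_{i3}} T_{i2}
\]
induced by the multiplication. Thus $\kappa_\bot$ is $\theta$, which proves (b) by Lemma \ref{stable}(b). The cells $\kappa_0$, $\kappa_1$ and $\kappa_2$ are invertible, while $\kappa_3$ is the diagonal $0 \Rar 0 \times_{1_A} 0$, which is monic.

This diagonal is bijective on elements, because each set $\El_{a,b}(0)$ has at most one member. Indeed $0(a,b)$ is initial, so by \eqref{elements} any two members can be regarded as cells $x, y\colon 1_Z \Rar 0$. If $u\colon 0 \Rar 0 \hc 0$ denotes the unique horizontal cell, which is invertible, then the interchange law gives $u \of x = x \hc y = u \of y$.

So each $\kappa_i$ is monic and bijective on elements. It follows from (C2) that $\kappa$ is monic. Let $x$ be an element of $d^* \rhom j^*$ over $(m,a)$. Whenever $me = \iota_i m'$, the element $xe$ is an element of the target of $\kappa_i$ over $(m', ae)$, so that it factors through $\kappa$. Such morphisms $e$ form a cover, because $M$ is universal. Hence $x$ factors through $\kappa$ by Lemma \ref{local}(a). We conclude that $\kappa$ is bijective on elements, so that $\eps$ is stable by Lemma \ref{stable}(b).

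\emph{Proof of (c).} Let $\sigma\colon fp \Rar jq$ be a comma square, with $f\colon C \to A$ and with domain $E$. For $i = 1,2,3$ the identity $f = j\delta_i f$ gives a morphism $t_i\colon C \to E$ with
\[
pt_i = \id_C, \qquad qt_i = \delta_i f \qquad\text{and}\qquad \sigma t_i = \id.
\]
Let $Q\colon C \brar D$, and take $G = f_*$ in \eqref{cones}. Using \eqref{elements} we find that $\phi \mapsto (\phi \of \sigma t_i)_i$ is a bijection from $[A(f,j), Q]$ to the set of triples $x_i \in \El_{\id, \delta_i f}(Q)$ that satisfy
\begin{equation}\label{triples}
x_3 = x_i \hc \delta_{i3}f \qquad (i = 1,2).
\end{equation}
To show that $\ev_\sigma$ is bijective it therefore suffices to prove that, for each $\chi \in \El_{p,q}(Q)$, the triple $(\chi t_i)_i$ satisfies \eqref{triples} and determines $\chi$.

The second property of the comma square gives cells $\tau\colon t_i \Rar t_3$ with $p\tau = \id$ and $q\tau = \delta_{i3}f$. Hence \eqref{triples} follows from \eqref{naturality}. Next consider any $e\colon Z \to E$ such that $qe = \delta_i a$ for some $i$ and $a$. Then $\sigma e$ is a vertical cell $fpe \Rar a$, and the same property gives a cell $\tau\colon t_i pe \Rar e$ with $p\tau = \id$ and $q\tau = \delta_i \sigma e$. By \eqref{naturality} we have
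\[
\chi e = (\chi t_i)pe \hc \delta_i\sigma e,
\]
so that $\chi e$ is determined by $\chi t_i$. Such morphisms $e$ cover $E$, because $D$ is universal. Hence the triple determines $\chi$, by Lemma \ref{local}(b).
\end{proof}

Recall that $k\colon M \to N$ is \emph{fully faithful} if the canonical cell $1_M \Rar N(k,k)$ is invertible. It is \emph{representably fully faithful} if all functors $V(\K)(Z,k)$ are fully faithful, which means that the same cell is bijective on elements.

\begin{theorem}\label{main}
For an equipment $\K$ satisfying $(*)$ the following are equivalent:
\begin{enumerate}
\item $\K$ has enough elements;
\item every stable cell is pointwise;
\item every representably fully faithful morphism is fully faithful.
\end{enumerate}
If $V(\K)$ has comma objects then they are also equivalent to
\begin{enumerate}[start=4]
\item every Street-pointwise cell is pointwise.
\end{enumerate}
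If these conditions fail then there is no class $\Sq$ of squares for which the $\Sq$-pointwise cells $rj \Rar d$ are exactly the pointwise ones.
\end{theorem}
\begin{proof}
Condition (a) implies (b) and (d) by Theorem \ref{sufficient}, and (c) by definition. For the converses let $\theta\colon H \Rar H'$, where $H, H'\colon X \brar A$, be monic and bijective on elements. By Lemma \ref{monic} it suffices to show that $\theta$ is invertible. Let $\eps$ be the cell of Proposition \ref{construction}.

The cell $\eps$ is stable. If comma objects exist then it is Street-pointwise too, by Proposition \ref{construction}(c) and Lemma \ref{pasting}. So either of (b) and (d) implies that $\eps$ is pointwise, and thus that $\theta$ is invertible. Similarly, if a class $\Sq$ as in the last assertion exists then it consists of Beck--Chevalley squares, by Proposition \ref{exact}. Hence $\eps$ is $\Sq$-pointwise by Lemma \ref{pasting}, and again $\theta$ is invertible.

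Finally assume (c). Let $N$ and $N'$ be the collages of the systems
\[
\begin{pmatrix} 1_X & H \\ 0 & 1_A \end{pmatrix} \qquad\text{and}\qquad \begin{pmatrix} 1_X & H' \\ 0 & 1_A \end{pmatrix},
\]
and let $k\colon N \to N'$ be induced by $\theta$. The four restrictions of $1_N \Rar N'(k,k)$ along the injections of $N$ are $\theta$ and three isomorphisms. So this cell is monic, by (C2). An element of $N'(k,k)$ over $(m,n)$ factors through it whenever both $m$ and $n$ factor through injections. By applying Lemma \ref{local}(a) twice, once for $n$ and once for $m$, we see that every element does. Hence $k$ is representably fully faithful, and (c) implies that $\theta$ is invertible.
\end{proof}

\begin{example}
Collages cannot be omitted from Theorems \ref{agreement} and \ref{main}. Consider the equipment of sets, functions and matrices with entries in the Heyting algebra $\{0 < \frac12 < 1\}$, whose cells are inequalities and whose units are the identity matrices. Its vertical $2$-category is $\Set$, with identity cells only, and it satisfies all other hypotheses of both theorems. The cell $0 \leq \frac12$ of $1\times1$ matrices is bijective on elements. So this equipment has neither enough elements nor, by Example \ref{rings}, opcartesian tabulations.

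On the other hand $r^*$ and $d^* \rhom J$ always have their entries in $\{0,1\}$, since
\[
(d^* \rhom J)(m,a) = \bigwedge_b \bigl(J(a,b) \to 1_M(m,db)\bigr).
\]
A cell between such matrices is invertible once it is bijective on elements, so that stable cells are pointwise. Comma squares are pullbacks of sets, and these are Beck--Chevalley. By Lemma \ref{pasting} the Street-pointwise cells are therefore the stable ones, and all three notions agree.
\end{example}

\section{Enriched categories}
Let $\V = (\V,\otimes,I)$ be a locally small closed symmetric monoidal category that is complete and cocomplete. The equipment $\enProf\V$ of small $\V$-categories is right closed, and its pointwise cells $rj \Rar d$ are the pointwise right Kan extensions of Dubuc; see \cite[\S3]{Kou14}. Limits and colimits of $\V$-profunctors are computed objectwise, so by Example \ref{enriched collages} it satisfies $(*)$.

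We write $|X| = \V(I,X)$ for the set of \emph{points} of $X$. The monoid $\Lambda = \V(I,I)$ acts on it by precomposition. Recall that $I$ is a \emph{strong generator} if $|{-}|$ is conservative, and that it is \emph{dense} if every $\Lambda$-equivariant function $|X| \to |Y|$ is induced by a unique morphism $X \to Y$. The actions of points of hom-objects on points $x$ of a $\V$-profunctor are written $u \cdot x$ and $x \cdot v$.

An element of $H\colon A \brar B$ over $(p,q)$, with domain $E$, is a family of points $x_e \in |H(pe,qe)|$ that is $\V$-natural: the two morphisms $E(e,e') \to H(pe,qe')$, given by acting on $x_e$ through $q$ and on $x_{e'}$ through $p$, are equal. There is a universal such element. Its domain has the triples $(a,x,b)$ with $x \in |H(a,b)|$ as objects, and the pullbacks
\begin{equation}\label{comma homs}
A(a,a') \times_{H(a,b')} B(b,b')
\end{equation}
of the actions on $x'$ and $x$ as hom-objects from $(a,x,b)$ to $(a',x',b')$. When $H$ is a restriction of a unit this is the usual construction of comma objects in $\enCat\V$.

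\begin{theorem}\label{enriched strong}
The following are equivalent:
\begin{enumerate}
\item in $\enCat\V$, every right Kan extension that is pointwise in Street's sense is so in Dubuc's sense;
\item in $\enProf\V$, every stable cell is pointwise;
\item every representably fully faithful $\V$-functor is fully faithful;
\item $I$ is a strong generator.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main} we have to show that (d) holds precisely if $\enProf\V$ has enough elements. The elements of $H$ with domain $\one$ are the points of the objects $H(a,b)$. So (d) implies that cells that are bijective on elements are invertible, and Lemma \ref{monic} applies.

Conversely suppose that there are enough elements. Let $\theta\colon X \to Y$ be a monomorphism in $\V$ that is bijective on points, and regard it as a cell between $\V$-profunctors $\one \brar \one$. Being monic it reflects the $\V$-naturality of families of points. It is therefore bijective on elements, and thus invertible. As in the proof of Lemma \ref{monic} it follows that $|{-}|$ is faithful, and then that it is conservative.
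\end{proof}

\begin{theorem}\label{enriched dense}
The following are equivalent:
\begin{enumerate}
\item in $\enCat\V$, every right Kan extension that is pointwise in Dubuc's sense is so in Street's sense;
\item the notions of Dubuc and Street coincide;
\item $\enProf\V$ has opcartesian tabulations;
\item every $\V$-profunctor has an opcartesian element;
\item $I$ is dense.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (a), (b) and (c) are equivalent by Theorem \ref{agreement}, and (c) $\Rar$ (d) is clear.

(e) $\Rar$ (c). By Theorem \ref{agreement}(d) it suffices to show that the universal element $\pi \in \El_{p,q}(H)$ described above is opcartesian. Let $\chi \in \El_{p,q}(L)$. It consists of functions $h\colon |H(a,b)| \to |L(a,b)|$. Its naturality at the points $(\id,v)$ and $(u,\id)$ of the hom-objects \eqref{comma homs} gives
\[
h(x \cdot v) = h(x) \cdot v \qquad\text{and}\qquad h(u \cdot x) = u \cdot h(x).
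\]
Taking $v = \id_b \of \lambda$, with $\lambda \in \Lambda$, shows that $h$ is $\Lambda$-equivariant. Hence it is induced by unique morphisms $\phi\colon H(a,b) \to L(a,b)$. The points of any object are jointly epic and, because $\V$ is closed, so are the points of the form $x \otimes v$ of any tensor product. The two identities above therefore imply that $\phi$ is $\V$-natural. It is the unique horizontal cell with $\phi \of \pi = \chi$.

(d) $\Rar$ (e). Applying (d) to an object $X$, regarded as a $\V$-profunctor $\one \brar \one$, shows that the points of $X$ are jointly epic. Thus $|{-}|$ is faithful, and it remains to show that any equivariant $h\colon |X| \to |Y|$ is induced by a morphism.

Let $A$ be the free $\V$-category on the poset obtained by adjoining a top element $*$ to the discrete set $|X|$; its hom-objects are $I$ or $0$. Define $W, L\colon \one \brar A$ by
\[
W(x) = L(x) = I, \qquad W(*) = X \qquad\text{and}\qquad L(*) = Y,
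\]
with $x < *$ acting as $x\colon I \to X$ on $W$ and as $h(x)\colon I \to Y$ on $L$. Define functions $h_a\colon |W(a)| \to |L(a)|$ by $h_x = \id$ and $h_* = h$. They are equivariant and satisfy
\begin{equation}\label{equivariance}
h_{a'}(w \cdot v) = h_a(w) \cdot v \qquad\text{for all } v \in |A(a,a')|.
\end{equation}
Indeed, if $a \leq a'$ then this follows from the equivariance of $h$. If not then $a' \neq *$, and both sides equal the composite of $v\colon I \to 0$ and $0 \to I$.

Let $(w_e)$ be an opcartesian element of $W$, over $(p,q)$. Since $|{-}|$ is faithful, $\V$-naturality can be checked on points. So by equivariance and \eqref{equivariance} the points $h_{qe}(w_e)$ form an element of $L$ over $(p,q)$. Hence there is a cell $\phi\colon W \Rar L$ with $\phi(w_e) = h_{qe}(w_e)$ for all $e$. Because $W \iso p^* \hc q_*$, the points $w_e \cdot v$ with $v \in |A(qe,x)|$ are jointly epic in $W(x)$. On these we have
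\[
\phi_x(w_e \cdot v) = h_{qe}(w_e) \cdot v = h_x(w_e \cdot v) = w_e \cdot v,
\]
so that $\phi_x = \id_I$ for each $x \in |X|$. Naturality of $\phi$ along $x < *$ now reads $\phi_* \of x = h(x)$. Thus the component $\phi_*\colon X \to Y$ induces $h$.
\end{proof}

\begin{remark}
The cocartesian cells used in Theorem 3.20 of \cite{Kou24} are only required to factorise cells into units. For an element $x$ this gives the bijectivity of $\ev_x$ for all $L$ of the form $M(s,d)$. By Lemma \ref{supply} every $\V$-profunctor is of this form, so that in $\enProf\V$ this hypothesis too forces $I$ to be dense.
\end{remark}

The next result shows that, among cartesian closed categories and among quantales, the two cases of agreement noticed by Street are the only nontrivial ones.

\begin{corollary}
Suppose that $\Lambda$ is trivial, as is the case when $I$ is terminal or $\V$ is a poset. The notions of Dubuc and Street coincide if and only if $\V$ is equivalent to $\Set$, to $\mathsf 2$ or to the terminal category.
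\end{corollary}
\begin{proof}
If $I$ is dense then $|{-}|$ identifies $\V$ with a full subcategory of $\Set$ that is closed under limits. If this contains a set $S$ with at least two elements then it contains all sets, since each is an equaliser of two functions from a power of $S$ to $S$. Otherwise it consists of the singletons, with or without the empty set. Conversely, in these three cases $I$ is initial or terminal, because $\Lambda$ is trivial. An initial unit makes $\V$ trivial, so $I$ is terminal, and hence dense.
\end{proof}

\begin{example}
The unit is dense in pointed sets with the smash product, and in the category of sets with an action of a commutative monoid $\Lambda$, with the tensor product over $\Lambda$. For these the two notions agree.

In abelian groups, vector spaces and suplattices the unit is a strong generator that is not dense: the function $|I \times I| \to |I|$ that sends $(a,a)$ to $a$, and all other pairs to $0$, is equivariant but not additive. For these Street's notion is strictly stronger than Dubuc's.

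In categories, simplicial sets, chain complexes and the quantale $[0,\infty]$ the unit is not a strong generator, and neither notion implies the other. For $\V = \Cat$ we can apply Proposition \ref{construction} to the inclusion $\theta$ of the discrete category on two objects into the arrow category. This gives a $2$-category with five objects, containing a square that is a pullback in Street's sense but not a $2$-pullback.
\end{example}

When $I$ is not a strong generator, Theorem \ref{main} shows that no class of squares describes Dubuc's notion. One might hope that some class does whenever $I$ is a strong generator, since pointwise cells are then the stable ones. We end by showing that this is false. We have not determined all $\V$ for which such a class exists.

\begin{proposition}
There is no class $\Sq$ of squares in $\enCat\Ab$ for which the $\Sq$-pointwise cells are exactly the pointwise ones.
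\end{proposition}
\begin{proof}
By Proposition \ref{exact} it suffices to give a cell $\eps$ that is not pointwise, such that $\eps\cdot\sigma$ is Kan for every Beck--Chevalley square $\sigma$.

Let $R = \Z_\ell$ be the ring of $\ell$-adic integers. Its additive endomorphisms are continuous, so they are the multiplications by members of $R$. Moreover $\mathrm{Hom}(R,\Z) = 0$. Let $j\colon \Z \to R$ be the inclusion, regarded as a functor of one-object $\Ab$-categories. Let $M'$ have objects $s$, $r$ and $d$, with
\begin{gather*}
M'(s,s) = M'(d,d) = \Z, \\
M'(s,r) = M'(s,d) = M'(r,r) = M'(r,d) = R,
\end{gather*}
with the other hom-groups zero, and with composition given by multiplication. Let $M \subset M'$ be the same except that $M(s,r) = 0$. The objects $r$ and $d$ give functors $r\colon R \to M$ and $d\colon \Z \to M$, and $1 \in M(r,d)$ gives a cell $\eps\colon rj \Rar d$. The maps $M'(m,r) \to \mathrm{Hom}(R, M'(m,d))$ are bijective for all three objects $m$. So $\eps$ is pointwise in $M'$, while in $M$ it is not.

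Let $\sigma\colon fp \Rar jq$ be Beck--Chevalley, with $f\colon C \to R$ and with domain $E$, and let $g\colon C \to M$. The cell $\eps\cdot\sigma$ is Kan in $M'$, and the transformations $gp \Rar dq$ are the same in $M$ as in $M'$. It thus suffices to show that each transformation $\tau\colon g \Rar rf$ in $M'$ lies in $M$. Suppose not, so that $gc = s$ and $\tau_c \neq 0$ for some $c$.

The Beck--Chevalley condition at $c$ states that the maps $u \mapsto \sigma_e f(u)$ present $R$ as the quotient of $\bigoplus_e C(c,pe)$ by the relations $p(w) \of u = q(w)u$, where $w \in E(e,e')$ and $q(w) \in \Z$. For $u \in C(c,pe)$ naturality gives $f(u)\tau_c = \tau_{pe} \of g(u)$. The right-hand side is zero if $gpe$ is $r$ or $d$, and is an integer multiple of $\tau_{pe}$ if $gpe = s$. Hence the image of each $C(c,pe)$ in $R$ lies in a one-dimensional $\Q$-subspace of $\Q_\ell$.

Choose $\rho \neq 0$ in one of these images. Define $h\colon R \to R$ by $h(x) = x$ if $x \in \Q\rho$ and $h(x) = 0$ otherwise. This function commutes with multiplication by integers, and it is additive on each of the images. So the maps $u \mapsto h(\sigma_e f(u))$ are additive and respect the relations. They define an endomorphism of $R$ that fixes $\rho$ and has its image in $\Q\rho$. Since it is a multiplication that fixes $\rho$, it is the identity. This is impossible because $R$ is uncountable.
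\end{proof}

\end{document}
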